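\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Gop}{\mathcal G^{\mathrm{op}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tors}{\operatorname{tors}_1}
\newcommand{\rH}{\widetilde H}
\newcommand{\gen}[1]{\langle #1\rangle}

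\title{An effective finiteness theorem for graphs\\ and the torsion of matching complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M_d(G)$ be the complex of sets of edges of a graph $G$ in which all degrees are at most $d$. Using the labelled graph minor theorem, Ai and Shi showed that $H_i(M_d(G);\Z)$ is generated by classes from finitely many graphs, and that there is a least positive integer $b_i$ annihilating the torsion of all these groups. They asked for the value of $b_1$ and for an explicit bound on $b_i$. We answer both questions: $b_1=3$, and $\log\log b_i$ grows at least linearly and at most polynomially in $i$. The upper bound comes from a general theorem whose proof uses no well-quasi-ordering. If a chain complex is functorial under adding edges and splitting vertices, and is polynomial of degree at most $k$ in the edges, then its homology at any graph is a direct summand of the direct sum of its homology at the subgraphs with at most $300k^{10}$ edges. The method also works where there is no minor theorem. In each degree, it gives generators of bounded size and torsion of bounded exponent for intersections of $r$ arbitrary matroids and for matching complexes of hypergraphs of rank $r$.
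\end{abstract}

\section{Introduction}\label{sec:intro}

Miyata, Proudfoot and Ramos~\cite{MPR} introduced the graph minor category $\mathcal G$ in order to turn the graph minor theorem~\cite{RS20} into a source of finiteness theorems in algebra and topology. Their categorical graph minor conjecture predicted that finitely generated $\Gop$-modules over a Noetherian ring are Noetherian. Ai and Shi~\cite{AS} disproved it. They also proved it for modules that see only the effect of a minor morphism on edges, and this was enough for one of the intended applications.

In this paper graphs are finite, and loops and parallel edges are allowed. For $F\subseteq E(G)$, we write $G[F]$ for the subgraph consisting of the edges in $F$ and their ends. For $d\ge1$, the faces of the \emph{$d$-matching complex} $M_d(G)$ are the sets $F$ such that $G[F]$ has maximum degree at most $d$, where a loop counts twice. Thus $M_1(G)$ is the usual matching complex.

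\begin{theorem}[{\cite[Theorem~1.6]{AS}}]\label{thm:AS}
Let $i\ge0$. For every $d\ge1$, the $\Gop$-module $G\mapsto H_i(M_d(G);\Z)$ is finitely generated. Some positive integer annihilates the torsion of $H_i(M_d(G);\Z)$ for all $G$ and all $d$.
\end{theorem}

We write $b_i$ for the least such integer. For graphs of bounded first Betti number, finite generation and bounded torsion had been proved by Miyata and Ramos~\cite{MR}, and finite generation for $d=1$ and all graphs was a conjecture recorded in~\cite{RamosSurvey}. The proof of Theorem~\ref{thm:AS} depends on the labelled graph minor theorem~\cite{RS23}. It gives no bound on the size of the generators or on $b_i$, and it left the following open.

\begin{question}[{\cite[Question~7.1]{AS}}]\label{q:AS}
What is $b_1$? Can $b_i$ be bounded explicitly?
\end{question}

We prove an effective finiteness theorem which takes the place of the graph minor theorem in applications of this kind. We then answer both parts of Question~\ref{q:AS}, and we extend the finiteness statements to hypergraphs and matroids.

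\subsection*{An effective finiteness theorem}

The \emph{splitting category} $\cS$ has the graphs without isolated vertices as objects. A morphism from $G$ to $H$ is an injection $f\colon E(G)\to E(H)$ for which there is a map from the vertices of $H[f(E(G))]$ to those of $G$ that takes the two ends of $f(e)$ to the two ends of $e$, for every $e$. Informally, $H$ arises from $G$ by splitting vertices and adding edges. Subgraph inclusions are morphisms of $\cS$, and so are the injections of edge sets induced by minor morphisms.

Let $C$ be a functor from $\cS$ to chain complexes of modules over a ring. Deleting all possible subsets of a set of $k+1$ edges of a graph, and applying $C$, produces a cube of chain complexes. We say that $C$ has \emph{degree at most $k$} if the total complex of every such cube is acyclic. The typical example is a complex with a basis each of whose elements involves at most $k$ edges (Lemma~\ref{lem:degree}).

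\begin{theorem}\label{thm:main}
Let $k\ge1$, let $R$ be any ring, and let $C$ be a functor of degree at most $k$ from $\cS$ to chain complexes of $R$-modules. For every object $G$ and every $i$, the natural map
\[
\bigoplus_{F\subseteq E(G),\ |F|\le300k^{10}}H_i\bigl(C(G[F])\bigr)\longrightarrow H_i\bigl(C(G)\bigr)
\]
is a split surjection.
\end{theorem}

The bound depends on neither $R$ nor $C$, and no finiteness is assumed of either. Surjectivity bounds the generators. The splitting bounds the torsion, since it prevents small subgraphs from combining to create torsion of a new order.

\begin{corollary}\label{cor:matching}
For every ring $R$, every graph $G$, and all $i\ge0$ and $d\ge1$, the module $H_i(M_d(G);R)$ is generated by classes from subgraphs $G'$ with at most $300(i+2)^{10}$ edges. It is isomorphic to a direct summand of the direct sum of the modules $H_i(M_d(G');R)$.
\end{corollary}

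This implies Theorem~\ref{thm:AS} (see Remark~\ref{rem:minors}), and it shows that $b_i$ is a computable function of $i$.

\subsection*{Torsion in matching complexes}

Bouc~\cite{Bouc} found that $H_1(M_1(K_7);\Z)\cong\Z/3\Z$. We show that no other torsion occurs in degree one.

\begin{theorem}\label{thm:H1}
For every graph $G$, the torsion subgroup of $H_1(M_1(G);\Z)$ has order $1$ or $3$, and $H_1(M_d(G);\Z)$ is free for all $d\ge2$. Hence $b_1=3$.
\end{theorem}

In higher degrees, torsion has mostly been studied for complete and complete bipartite graphs. Shareshian and Wachs~\cite{SW} found $3$-torsion in infinite families, and Jonsson~\cite{Jon5,JonMore} found elements of orders $5$, $7$, $11$ and $13$. For general graphs the torsion is far larger.

\begin{theorem}\label{thm:growth}
There are constants $c,c'>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
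\item For every odd $m\ge3$ and every $i\ge c'\log m$, there is a simple graph $G$ of maximum degree at most $6$ such that $\Z/m\Z$ is a direct summand of $H_i(M_1(G);\Z)$.
\item For every $i$ we have $\log_2 b_i\le2^{N^2}$, where $N=300(i+2)^{10}$. For all large $i$ we have $\log_2b_i\ge2^{ci}$.
\end{enumerate}
\end{theorem}

So $b_i$ is doubly exponential in a power of $i$. For comparison, An~\cite{An} recently obtained torsion of every order in the homology of graph braid groups, by a different method.

\subsection*{Beyond graphs}

The finiteness in Corollary~\ref{cor:matching} has a combinatorial cause which has nothing to do with minors. We write $\sigma+v$ for $\sigma\cup\{v\}$ and $\sigma-v$ for $\sigma\setminus\{v\}$. A \emph{$k$-staircase} of length $h$ in a simplicial complex $\Delta$ is a sequence of pairs $(\sigma_1,v_1),\dots,(\sigma_h,v_h)$ with $|\sigma_j|<k$ and $v_j\notin\sigma_j$, such that
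\[
\sigma_j+v_j\in\Delta\quad\text{for all }j,\qquad\sigma_j+v_l\notin\Delta\quad\text{for all }l<j.
\]
Up to reversing the order, this is a semi-ladder in the sense of~\cite{FPST}. Let $\Delta[U]$ be the subcomplex induced on $U$.

\begin{theorem}\label{thm:staircase}
Let $i\ge0$ and $h\ge1$, put $k=i+2$, and let $\Delta$ be a finite simplicial complex with no $k$-staircase of length $h$. For every ring $R$, the natural map
\[
\bigoplus_{|U|\le(k+1)^{(4kh)^k}}H_i(\Delta[U];R)\longrightarrow H_i(\Delta;R)
\]
is a split surjection. In particular, a positive integer depending only on $i$ and $h$ annihilates the torsion of $H_i(\Delta;\Z)$.
\end{theorem}

\begin{corollary}\label{cor:matroids}
Let $\Delta$ be the complex of common independent sets of $r$ matroids, or the matching complex of a hypergraph whose edges have at most $r$ vertices. Then $H_i(\Delta;\Z)$ is generated by cycles on a bounded number of vertices, and its torsion has bounded exponent. Both bounds are computable from $i$ and $r$.
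\end{corollary}

The connectivity of such complexes plays an important part in matching theory; see Aharoni and Berger~\cite{AB}. Corollary~\ref{cor:matroids} assumes no representability, although matroids in general are not well-quasi-ordered by minors.

\subsection*{A criterion for splitting}

Theorems~\ref{thm:main} and~\ref{thm:staircase} follow from one criterion, Theorem~\ref{thm:criterion}. We set aside a small set of elements, divided into $k$ layers, such that every other element $v$ can be replaced by some element $w$ of a given layer without disturbing the lower layers or a few further elements. The remaining elements are then added one at a time. A relative class created by $v$ becomes an absolute class when we subtract its copy at $w$, and this splits the long exact sequence.

For functors on finite sets and injections, results of this type are known from the shift theorem of Nagpal~\cite{Nagpal} and the regularity bounds of Church and Ellenberg~\cite{CE} and Gan and Li~\cite{GL}. Induction on iterated derivatives is standard in that subject. There any element can replace any other, whereas here the replacements have to be found. The way we find them is close to the use of representative sets in parameterized algorithms~\cite{Marx,FPST}.

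\subsection*{Organisation}

Section~\ref{sec:criterion} proves the criterion. We apply it to graphs in Section~\ref{sec:graphs}, and to simplicial complexes and matroids in Section~\ref{sec:complexes}. Theorem~\ref{thm:growth} is proved in Section~\ref{sec:growth}. Section~\ref{sec:H1}, which can be read on its own, proves Theorem~\ref{thm:H1}. In Section~\ref{sec:conclusion} we describe what remains open.

\section{The splitting criterion}\label{sec:criterion}

\subsection{Preliminaries}

Let $\cC$ be a category in which every object $y$ has a finite \emph{ground set} $V(y)$, and whose morphisms are certain injections between ground sets, composed as maps. We call $\cC$ \emph{hereditary} if for every object $y$ and every $U\subseteq V(y)$ an object $y[U]$ with ground set $U$ is given, such that the following hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $y[V(y)]=y$, and $y[U][U']=y[U']$ for $U'\subseteq U$.
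\item The inclusion of $U$ in $V(y)$ is a morphism $y[U]\to y$.
\item The restriction to $U$ of a morphism $f\colon y\to z$ is a morphism $y[U]\to z[f(U)]$.
\end{enumerate}
The category $\cS$ is hereditary, the ground set of a graph being its set of edges.

Fix a hereditary category $\cC$, a functor $C$ from $\cC$ to chain complexes of $R$-modules, and an object $y$. For disjoint sets $\tau,S\subseteq V(y)$, let $C(\tau\,|\,S)$ be the total complex of the cube $\rho\mapsto C(y[S\cup\rho])$, where $\rho$ ranges over the subsets of $\tau$. We grade it so that $C(\emptyset\,|\,S)=C(y[S])$, and so that for $v\notin\tau\cup S$ the complex $C(\tau+v\,|\,S)$ is the mapping cone of $C(\tau\,|\,S)\to C(\tau\,|\,S+v)$. We denote its homology, as a graded module, by $H(\tau\,|\,S)$. There is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H_i(\tau\,|\,S)\to H_i(\tau\,|\,S+v)\xrightarrow{\ \pi\ }H_i(\tau+v\,|\,S)\to H_{i-1}(\tau\,|\,S)\to\cdots,
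\end{equation}
which is natural for inclusions of the sets $S$. The functor $C$ has \emph{degree at most $k$} if $H(\tau\,|\,S)=0$ for all $y$, $S$ and $\tau$ with $|\tau|=k+1$.

\begin{lemma}\label{lem:degree}
Suppose that every module $C_j(y)$ has a basis, and that every basis element has a support, which is a subset of $V(y)$ with at most $k$ elements. Suppose further that $C_j(y[U])$ maps isomorphically onto the span of the basis elements with support in $U$, for every $U$. Then $C$ has degree at most $k$.
\end{lemma}

\begin{proof}
Let $|\tau|=k+1$. For fixed $j$, the cube $\rho\mapsto C_j(y[S\cup\rho])$ is a direct sum of cubes indexed by the basis elements. Some $v\in\tau$ lies outside the support of a given basis element. All maps of the corresponding cube in direction $v$ are isomorphisms, so its total complex is exact. Hence $C(\tau\,|\,S)$ is the total complex of a double complex with finitely many columns and exact rows, and it is acyclic.
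\end{proof}

\subsection{Domination and reservoirs}

Let $v$ and $w$ be distinct elements of $V(y)$ outside a set $U$. We say that $w$ \emph{dominates $v$ over $U$} if the map which fixes $U$ pointwise and sends $v$ to $w$ is a morphism $y[U+v]\to y[U+w]$. By~(H3), $w$ then dominates $v$ over every subset of $U$.

\begin{lemma}\label{lem:lift}
Let $\tau$ and $U$ be disjoint, and suppose that $w$ dominates $v$ over $U\cup\tau$. Then there is a homomorphism
\[
s\colon H(\tau+v\,|\,U)\to H(\tau\,|\,U+w+v)
\]
such that $\pi s$ is the natural map $H(\tau+v\,|\,U)\to H(\tau+v\,|\,U+w)$.
\end{lemma}

\begin{proof}
Let $\alpha\colon C(\tau\,|\,U)\to C(\tau\,|\,U+v)$ be induced by inclusion. Let $\iota$ and $\iota'$ be the maps induced by inclusion from $C(\tau\,|\,U+v)$ and $C(\tau\,|\,U+w)$, respectively, to $C(\tau\,|\,U+w+v)$. Replacing $v$ by $w$ is a map of cubes, so it induces a chain map $\theta\colon C(\tau\,|\,U+v)\to C(\tau\,|\,U+w)$. Morphisms are determined by their underlying maps. Therefore $\theta\alpha$ is induced by inclusion, and $\iota\alpha=\iota'\theta\alpha$.

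Write the elements of the cone $C(\tau+v\,|\,U)$ of $\alpha$ as pairs $(a,b)$, with $a$ in the source and $b$ in the target of $\alpha$. As $(\iota-\iota'\theta)\alpha=0$, the formula $s(a,b)=\iota b-\iota'\theta b$ defines a chain map. The complex $C(\tau+v\,|\,U+w)$ is the cone of $\iota'$. The natural map sends $(a,b)$ to $(\theta\alpha a,\iota b)$, and $\pi s$ sends it to $(0,\iota b-\iota'\theta b)$. The difference is $(\theta\alpha a,\iota'\theta b)$. It factors through the chain map $(a,b)\mapsto(\theta\alpha a,\theta b)$ into the cone of the identity of $C(\tau\,|\,U+w)$. This cone is acyclic, so the difference vanishes in homology.
\end{proof}

\begin{definition}\label{def:reservoir}
A set $K\subseteq V(y)$ is a \emph{$k$-reservoir} of $y$ if there are sets $\emptyset=K_0\subseteq K_1\subseteq\dots\subseteq K_k=K$ with the following property. Whenever $1\le t\le k$, $v\in V(y)\setminus K_t$, and $T\subseteq V(y)-v$ has fewer than $k$ elements, some $w\in K_t\setminus(K_{t-1}\cup T)$ dominates $v$ over $K_{t-1}\cup T$.
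\end{definition}

\begin{theorem}\label{thm:criterion}
If $C$ has degree at most $k$ and $K$ is a $k$-reservoir of $y$, then for every $i$ the natural map
\[
\bigoplus_{T\subseteq V(y),\ |T|\le k}H_i\bigl(C(y[K\cup T])\bigr)\longrightarrow H_i\bigl(C(y)\bigr)
\]
is a split surjection.
\end{theorem}

\begin{proof}
We prove by induction on $t\in\{0,\dots,k\}$ that
\begin{equation}\label{eq:split}
\bigoplus_{T\subseteq S,\ |T|\le t}H(\tau\,|\,K_t\cup T)\longrightarrow H(\tau\,|\,S)
\end{equation}
is a split surjection whenever $\tau$ and $S$ are disjoint, $|\tau|=k-t$ and $K_t\subseteq S$. The theorem is the case $t=k$ and $S=V(y)$.

If $t=0$, then~\eqref{eq:les} and the assumption on the degree show that adding an element to $S$ does not change $H(\tau\,|\,S)$. So~\eqref{eq:split} is an isomorphism.

Let $t\ge1$. We use a second induction on $|S|$, the case $S=K_t$ being trivial. Choose $v\in S\setminus K_t$. By the induction on $t$, the natural map
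\[
\bigoplus_{T\subseteq S-v,\ |T|\le t-1}H(\tau+v\,|\,K_{t-1}\cup T)\longrightarrow H(\tau+v\,|\,S-v)
\]
has a section $\lambda$. For each $T$ in this sum we have $|T\cup\tau|<k$, so some $w_T\in K_t$ dominates $v$ over $K_{t-1}\cup T\cup\tau$. Lemma~\ref{lem:lift}, followed by an inclusion, gives a map
\[
s_T\colon H(\tau+v\,|\,K_{t-1}\cup T)\to H\bigl(\tau\,|\,K_t\cup(T+v)\bigr).
\]
Let $s\colon H(\tau+v\,|\,S-v)\to H(\tau\,|\,S)$ be the composite of $\lambda$, the sum of the maps $s_T$, and~\eqref{eq:split}. By Lemma~\ref{lem:lift} and the naturality of $\pi$, the map $\pi s$ is the identity. This holds in all degrees, so~\eqref{eq:les} gives
\[
H(\tau\,|\,S)=H(\tau\,|\,S-v)\oplus s\bigl(H(\tau+v\,|\,S-v)\bigr).
\]
The inclusion of the first summand lifts through~\eqref{eq:split} by the induction on $|S|$, and that of the second lifts by the construction of $s$. Together the two lifts form a section of~\eqref{eq:split}.
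\end{proof}

\section{Reservoirs in graphs}\label{sec:graphs}

Let $U$ be a set of edges of a graph, and call a vertex \emph{fresh} if it is not an end of an edge in $U$. In the category $\cS$, an edge $e'\notin U$ dominates another edge $e\notin U$ over $U$ in each of the following cases.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $e'$ has the same ends as $e$.
\item $e'$ is not a loop, and both its ends are fresh.
\item $e=xy$ and $e'=xy'$, where $y'\ne x$ is fresh.
\item $e$ is a loop, and $e'$ is a loop at a fresh vertex.
\end{enumerate}
In~(D1) the required map of vertices is the identity. In the other cases it sends the fresh vertices mentioned to the corresponding ends of $e$ and fixes all other vertices.

\begin{proposition}\label{prop:graphs}
Every object $G$ of $\cS$ has a $k$-reservoir with at most $264k^{10}$ edges.
\end{proposition}

\begin{proof}
Put $q=2k^2$. We select some edges and assign each of them to one of the layers $1,\dots,k$. The set $K_t$ will be the union of the first $t$ layers. To \emph{spread} a set of $q$ edges means to put $2k$ of them in each layer. Note that a set $T$ as in Definition~\ref{def:reservoir} has fewer than $2k$ ends.

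If $G$ has a matching with $q$ edges, spread it. Layer $t$ then contains an edge with no end in common with an edge of $K_{t-1}\cup T$, and~(D2) applies.

Otherwise let $A$ be the set of ends of a maximal matching. Then $|A|\le2q-2$, and every edge that is not a loop has an end in $A$. Let $A^+=A\cup\{\infty\}$, where $\infty$ is a new symbol, and think of a loop at $y$ as an edge from $\infty$ to $y$. Start with $W=A$. As long as some $x\in A^+$ has at least one but fewer than $2q^2$ neighbours among the vertices outside $W$, add these neighbours to $W$. Each $x$ is used at most once, so at the end $|W|<4q^3$. Call $x\in A^+$ \emph{large} if it still has a neighbour outside $W$. It then has at least $2q^2>q|A^+|$ of them.

For every large $x$, choose $q$ neighbours outside $W$, in such a way that no vertex is chosen twice. Select one edge from $x$ to each of them, and spread these $q$ edges. The edges with all their ends in $W$ form fewer than $2q\cdot4q^3$ parallel classes. Put every class with fewer than $q$ edges in layer $1$, and spread $q$ edges of each of the other classes. We have selected at most $8q^5+2q^2\le264k^{10}$ edges.

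Let $e\notin K_t$, and let $T$ be as in Definition~\ref{def:reservoir}. If the ends of $e$ lie in $W$, then its parallel class has $2k$ edges in layer $t$. One of them is not in $T$, and~(D1) applies. Otherwise $e$ joins a large $x\in A^+$ to a vertex outside $W$. Among the $2k$ edges of layer $t$ selected for $x$, there is one whose end $y'\notin W$ is not an end of an edge in $T$. No other selected edge has $y'$ as an end. So~(D3) or~(D4) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:graphs} with Theorem~\ref{thm:criterion}, noting that $264k^{10}+k\le300k^{10}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Isolated vertices may be deleted. Splitting vertices does not increase the maximum degree, so a morphism of $\cS$ from $G$ to $H$ maps faces of $M_d(G)$ to faces of $M_d(H)$. Let $C(G)$ be the simplicial chain complex spanned by the faces of $M_d(G)$ with at most $i+2$ elements. It computes $H_i(M_d(G);R)$, and it has degree at most $i+2$ by Lemma~\ref{lem:degree}. Now apply Theorem~\ref{thm:main}.
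\end{proof}

The same proof, with the same bound, covers the complexes of graph properties in~\cite[Corollary~5.3]{AS}.

\begin{remark}\label{rem:minors}
Generation by small subgraphs implies generation by small connected minors. Let $G$ be connected, let $F\subseteq E(G)$ be nonempty, and choose a spanning tree of $G$. Delete the edges that lie neither in $F$ nor in the tree. Then contract tree edges outside $F$ for as long as this identifies no two vertices of $G[F]$. The result is a connected minor with at most $3|F|$ edges, and the inclusion of $G[F]$ in $G$ factors through it in $\cS$. So Corollary~\ref{cor:matching} implies Theorem~\ref{thm:AS}.
\end{remark}

\begin{remark}\label{rem:presentations}
Theorem~\ref{thm:main} also applies to presentations. For a graph $X$, let $P_X(G)$ be the free $R$-module on the morphisms $X\to G$ of $\cS$. Let $\varphi$ be a map between direct sums of such functors, where every $X$ has at most $k$ edges. By Lemma~\ref{lem:degree}, $\varphi$ is a two-term complex of degree at most $k$. Hence its kernel is generated by graphs with at most $300k^{10}$ edges. For $R=\Z$, any integer that annihilates the torsion of its cokernel at these graphs does so at all graphs.
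\end{remark}

\section{Simplicial complexes and matroids}\label{sec:complexes}

Fix $k\ge2$. Consider the simplicial complexes on finite ground sets whose faces have at most $k$ elements. With the injections that map faces to faces, they form a hereditary category. Here $w$ dominates $v$ over $U$ if and only if $\sigma+v\in\Delta$ implies $\sigma+w\in\Delta$ for all $\sigma\subseteq U$.

\begin{lemma}\label{lem:represent}
Let $\Delta$ be an object of this category with no $k$-staircase of length $h$, and let $s\ge2$. There is a set $Q$ with fewer than $(3s^k)^h$ elements such that, for every $v\notin Q$ and every set $U$ with $v\notin U$ and $|U|\le s$, some $w\in Q\setminus U$ dominates $v$ over $U$.
\end{lemma}

\begin{proof}
Call a sequence $v_1,\dots,v_n$ of distinct elements \emph{bad} if for every $j$ there is a set $U_j$, with $v_j\notin U_j$ and $|U_j|\le s$, over which no earlier term dominates $v_j$. The terms of a longest bad sequence form a set $Q$ with the required domination property. It suffices to show, by induction on $p$, that a bad sequence of length $n\ge(3s^k)^p$ contains the distinguished elements of a $k$-staircase of length $p$.

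This is trivial for $p=0$, so let $p\ge1$. At least $n-1-s\ge s^k(3s^k)^{p-1}$ terms $v_l$ with $l<n$ lie outside $U_n$. For each of them there is a set $\sigma\subseteq U_n$ with $\sigma+v_n\in\Delta$ and $\sigma+v_l\notin\Delta$. As $|\sigma|<k$, there are at most $s^k$ such sets, and one of them serves for $(3s^k)^{p-1}$ terms. These terms form a bad sequence, which gives a staircase of length $p-1$. Append $(\sigma,v_n)$ to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:staircase}]
Discarding the faces with more than $k$ elements affects neither the homology in degree $i$ nor the $k$-staircases. Given $K_{t-1}$, let $s_{t-1}=|K_{t-1}|+k+1$, and let $K_t$ be the union of $K_{t-1}$ and the set $Q$ given by Lemma~\ref{lem:represent} for $s=s_{t-1}$. Then $K_k$ is a $k$-reservoir. We have $s_0=k+1$ and
\[
s_t\le s_{t-1}+(3s_{t-1}^k)^h\le s_{t-1}^{4kh}.
\]
So $|K_k|+k\le(k+1)^{(4kh)^k}$, and Theorem~\ref{thm:criterion} applies to the simplicial chain complex. The statement on torsion follows, since there are only finitely many complexes of this size up to isomorphism.
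\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matroids}]
Both kinds of complexes have the following form. We are given matroids $M_\alpha$ on subsets $V_\alpha$ of a finite set, every element lies in at most $r$ of the $V_\alpha$, and $\sigma$ is a face if $\sigma\cap V_\alpha$ is independent in $M_\alpha$ for every $\alpha$. For a hypergraph, take a uniform matroid of rank one on the edges at each vertex. By Theorem~\ref{thm:staircase}, it is enough to exclude $k$-staircases of length $(rk+1)^{rk}$.

Let $(\sigma,u_1)$ be the last pair of a staircase of length $(rk+1)^p$, where $p\ge1$. Every earlier element $v$ is a vertex of $\Delta$ with $\sigma+v\notin\Delta$. So it lies in the flat spanned by $\sigma\cap V_\alpha$ in $M_\alpha$, for one of the at most $rk$ indices $\alpha$ with $\sigma\cap V_\alpha\ne\emptyset$. One of these flats, say $F_1$, contains $(rk+1)^{p-1}$ earlier elements. It has rank less than $k$ and does not contain $u_1$. Repeat the argument with the staircase formed by these earlier elements.

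We obtain elements $u_1,\dots,u_{p+1}$ and flats $F_1,\dots,F_p$ with $u_j\notin F_j$ and $u_l\in F_j$ for $l>j$. All these flats contain $u_{p+1}$, so they belong to at most $r$ matroids. The successive intersections of those belonging to one matroid form a strictly decreasing chain of flats, with ranks between $1$ and $k-1$. Hence $p\le r(k-1)<rk$.
\end{proof}

\begin{remark}\label{rem:algebraic}
Suppose that there is an $n$-dimensional vector space of functions on the ground set with the following property: for every face $\sigma$ with $|\sigma|<k$, some function in the space vanishes at an element $v\notin\sigma$ exactly when $\sigma+v\notin\Delta$. The functions attached to a $k$-staircase are linearly independent, so its length is at most $n$. Thus Theorem~\ref{thm:staircase} also applies to general position complexes of finite point sets in a fixed affine space, for any notion of general position given by the nonvanishing of finitely many fixed polynomials.
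\end{remark}

\section{The growth of the torsion}\label{sec:growth}

For the lower bound we convert a small complex with first homology group $\Z/m\Z$ into a matching complex, increasing its size by only a constant factor. The three constructions we use are known in substance, and we include their short proofs. Let $\Ind(\Gamma)$ be the complex of independent sets of vertices of a simple graph $\Gamma$.

\subsection{Three constructions}

The first construction extends Csorba's subdivision of an edge~\cite{Csorba}; see also Barmak~\cite{Barmak}.

\begin{lemma}\label{lem:biclique}
Let $P$ and $Q$ be disjoint sets of vertices of $\Gamma$ such that all edges between $P$ and $Q$ are present. Form $\Gamma'$ by deleting these edges, adding a new path $abc$, and joining $a$ to all of $P$ and $c$ to all of $Q$. Then $\rH_{j+1}(\Ind(\Gamma'))\cong\rH_j(\Ind(\Gamma))$ for all $j$.
\end{lemma}

\begin{proof}
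The complex $\Ind(\Gamma')$ is the union of the stars of $a$, $b$ and $c$. The stars of $a$ and $c$ meet in the star of $\{a,c\}$, so their union is contractible. This union meets the star of $b$ in the independent sets of $\Gamma'-\{a,b,c\}$ that miss $P$ or miss $Q$. These are the faces of $\Ind(\Gamma)$. Apply the Mayer--Vietoris sequence.
\end{proof}

Suppose that $\Gamma=(V,E)$ has no isolated vertices. Let $B(\Gamma)$ be the complex of the sets $F\subseteq E$ that omit at least one edge at every vertex. The next lemma is a form of the duality between edge covers and independent sets; compare~\cite{MT}.

\begin{lemma}\label{lem:dual}
The reduced homology groups of $B(\Gamma)$ and $\Ind(\Gamma)$ agree up to a shift of degrees.
\end{lemma}

\begin{proof}
Consider the pairs $(F,I)$, with $F\subseteq E$ and $I\subseteq V$, such that every edge outside $F$ has both ends in $I$. This family is closed under enlarging $F$ and $I$. So it is the basis of a quotient $Y$ of the augmented chain complex of the simplex on $E\sqcup V$.

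For fixed $F$, the permitted sets $I$ form an interval in the lattice of subsets of $V$, and this interval has only one element exactly when $F\in B(\Gamma)$. The pairs $(F,V)$ with $F\in B(\Gamma)$ span a subcomplex of $Y$, which is a shift of the augmented chain complex of $B(\Gamma)$. Filtering by $|F|$ shows that the quotient by this subcomplex is acyclic. In the same way, the pairs $(E,I)$ with $I\in\Ind(\Gamma)$ span a shifted copy of the augmented chain complex of $\Ind(\Gamma)$, and filtering by $|I|$ shows that its quotient is acyclic.
\end{proof}

The third construction goes back to Reiner and Roberts~\cite{RR}. Jonsson~\cite{Jon5} used it to detect torsion.

\begin{lemma}\label{lem:clones}
Suppose that all degrees in $\Gamma$ lie between $1$ and $3$. There is a simple graph $G$, with at most $2|V|$ vertices and maximum degree at most $6$, such that $\rH_j(B(\Gamma);\Z[1/2])$ is a direct summand of $\rH_j(M_1(G);\Z[1/2])$ for every $j$.
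\end{lemma}

\begin{proof}
Replace each vertex $v$ by $\deg(v)-1$ copies, and join two copies when the original vertices are adjacent. The permutations of the copies of each vertex generate a $2$-group $W$ of automorphisms of the resulting graph $G$. Projection of edges is a simplicial map $M_1(G)\to B(\Gamma)$.

The matchings that map bijectively onto a given face form one orbit of $W$. Any other matching contains two edges over one edge $uv$. Exchanging the two copies of $u$ and the two copies of $v$ then transposes these two edges and fixes the other edges of the matching, so it reverses the orientation. Hence, over $\Z[1/2]$, the augmented chain complex of $B(\Gamma)$ is the complex of $W$-coinvariants of that of $M_1(G)$. Averaging over $W$ makes it a direct summand.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
(i) We start with a complex built by repeated doubling, as in~\cite{Newman}. Let $1\epsilon_1\cdots\epsilon_n$ be the binary expansion of $m$. The presentation with generators $g_0,\dots,g_n$ and relations
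\[
g_j=g_{j-1}^2g_0^{\epsilon_j}\quad(1\le j\le n),\qquad g_n=1
\]
defines $\Z/m\Z$. Its relators have length at most four. So its presentation complex has a triangulation in which every cell is divided into a bounded number of simplices. After a barycentric subdivision this triangulation is a flag complex, and hence equals $\Ind(\Gamma_0)$ for a graph $\Gamma_0$.

Let $L_0$ be the set of vertices on the closed loop $g_0$. For $1\le j\le n$, let $L_j$ consist of the vertices in the interiors of the loop $g_j$ and of the $j$th disc. Let $L_{n+1}$ consist of those in the interior of the last disc. These sets have bounded size. If $1\le j\le l-2$, then no simplex meets both $L_j$ and $L_l$, so $\Gamma_0$ contains all edges between them.

For $j=1,\dots,n-1$ in turn, apply Lemma~\ref{lem:biclique} with
\[
P=L_j\cup\{c_{j-1}\},\qquad Q=L_{j+2}\cup\dots\cup L_{n+1}.
\]
Here $c_{j-1}$ is the vertex $c$ created in the previous step, and it is omitted for $j=1$. Afterwards every vertex outside $L_0$ has bounded degree, so the graph has $O(n)$ vertices and edges.

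Next, while some vertex $v$ has degree at least four, apply Lemma~\ref{lem:biclique} with $P=\{v\}$ and with two neighbours of $v$ as $Q$. This lowers the degree of $v$ by one, leaves the degrees of the other old vertices unchanged, and creates three vertices of degree at most three. After $O(n)$ steps we reach a graph $\Gamma$ with $O(n)$ vertices and maximum degree at most three, such that $\Z/m\Z$ is a homology group of $\Ind(\Gamma)$. It has no isolated vertex, since $\Ind(\Gamma)$ is not a cone.

As $m$ is odd, Lemmas~\ref{lem:dual} and~\ref{lem:clones} give a graph $G$ with $O(n)$ vertices such that $\Z/m\Z$ is a direct summand of $H_j(M_1(G);\Z)$ for some $j$. For dimension reasons, $j=O(n)=O(\log m)$. Adding a disjoint path with two edges to $G$ suspends $M_1(G)$, so every larger degree occurs as well.

(ii) By~(i), $b_i$ is divisible by every odd prime $p$ with $c'\log p\le i$. Chebyshev's estimate for the product of these primes gives the lower bound.

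For the upper bound put $k=i+2$. By Corollary~\ref{cor:matching}, $b_i$ divides the product of the orders of the torsion subgroups of $H_i(M_d(G);\Z)$, where $G$ ranges over the isomorphism types of graphs with at most $N$ edges and no isolated vertices. We need only $d\le2N$, since otherwise $M_d(G)$ is a simplex. The number of pairs $(G,d)$ is at most $2N(4N^2+1)^N\le2^{N^2/2}$.

Each of these torsion subgroups is the torsion subgroup of the cokernel of a boundary matrix. This matrix has at most $N^k$ rows, and its columns have length $\sqrt k$. The order of the torsion divides every nonzero minor of maximal size. By Hadamard's inequality it is at most $k^{N^k}\le2^{2^{N^2/2}}$. Multiplying, we obtain $\log_2b_i\le2^{N^2}$.
\end{proof}

\section{The first homology group}\label{sec:H1}

In this section homology is integral, and $\tors(\Delta)$ is the torsion subgroup of $H_1(\Delta)$.

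\subsection{Two reductions}

\begin{lemma}\label{lem:delete}
Let $e$ be a vertex of $\Delta$ with link $L$. If $H_1(L)=0$, or if another vertex has the same link, then $\tors(\Delta)\cong\tors(\Delta-e)$.
\end{lemma}

\begin{proof}
In the exact sequence $H_1(L)\to H_1(\Delta-e)\to H_1(\Delta)\to\rH_0(L)$, the first map is zero and the last group is free.
\end{proof}

The second reduction is a version of an exact sequence of Bouc~\cite{Bouc,SW}. Let $e$ be a vertex of $\Delta$, and let $D$ be the set of the other vertices that are not adjacent to $e$. Assume that every face disjoint from $D$ lies in the star of $e$, and that no face has three elements in $D$. Call distinct $f,g\in D$ \emph{compatible} if $\{f,g\}$ is a face. Let $X_f$ and $X_{fg}$ be the links of $\{f\}$ and $\{f,g\}$, restricted to the vertices outside $D$. Let $Q$ be the quotient of $\bigoplus_{f\in D}\rH_0(X_f)$ in which, for every compatible pair, the images of each element of $\rH_0(X_{fg})$ in $\rH_0(X_f)$ and $\rH_0(X_g)$ are identified.

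\begin{lemma}\label{lem:bouc}
Under these assumptions, $\tors(\Delta)$ is isomorphic to the torsion subgroup of $Q$.
\end{lemma}

\begin{proof}
The star of $e$ is contractible, and the chain complex of $\Delta$ relative to it is spanned by the faces meeting $D$. The faces with one element in $D$ span a subcomplex. The resulting long exact sequence contains
\[
\bigoplus\rH_0(X_{fg})\to\bigoplus\rH_0(X_f)\to H_1(\Delta)\to\bigoplus\rH_{-1}(X_{fg}).
\]
The first map has cokernel $Q$, and the last group is free.
\end{proof}

Choose a \emph{base vertex} in every $X_f$ that has a vertex. Let $\gen p_f\in\rH_0(X_f)$ be the class of the vertex $p$ minus the base vertex. Then $Q$ is generated by the symbols $\gen p_f$. Its \emph{internal} relations say that $\gen p_f=0$ for the base vertex and that $\gen p_f=\gen q_f$ for adjacent vertices. The relations of a compatible pair say that
\begin{equation}\label{eq:pair}
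\gen p_f-\gen p_g\quad\text{is the same for all vertices $p$ of $X_{fg}$.}
\end{equation}
Call a relation \emph{simple} if it equates two generators or sets one equal to zero. An abelian group defined by simple relations is free. The internal relations are simple. The relations~\eqref{eq:pair} can be replaced by simple ones if the simple relations already imposed imply one of the following.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\gen p_f=\gen p_g=0$ for some vertex $p$ of $X_{fg}$.
\item $\gen p_g=0$ for all vertices $p$ of $X_{fg}$, or the same holds for $f$.
\end{enumerate}

\subsection{The case \texorpdfstring{$d\ge2$}{d at least 2}}

\begin{proposition}\label{prop:d2}
If $d\ge2$, then $H_1(M_d(G))$ is free.
\end{proposition}

\begin{proof}
If all edges are loops, then $M_d(G)$ is a join of skeleta of simplices, and its homology is free. So assume that some edge is not a loop.

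First suppose that $d\ge3$, or that $G$ has no loops. Let $e=uv$ be an edge that is not a loop, and compute homology relative to the star of $e$. This star contains all vertices of $M_d(G)$. The relative $1$-cells are the two-element faces, not containing $e$, in which $u$ or $v$ has degree $d$. Both edges of such a pair are incident with that vertex. A three-element face therefore contains at most one such pair for $u$ and at most one for $v$. If it contains two different pairs, then their common edge is parallel to $e$ and the other two edges are not. Orient every pair with exactly one edge parallel to $e$ by putting that edge first. Then the boundary of every relative $2$-cell is a simple relation, and $H_1$ is free.

Now let $d=2$, and let $e$ be a loop at $v$. By Lemma~\ref{lem:delete}, we may assume that no vertex has two loops. Lemma~\ref{lem:bouc} applies, with the other edges at $v$ as $D$. If $G-v$ has an edge that is not a loop, fix one, say $p_0$, and take it as the base vertex of every $X_f$.

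Consider a compatible pair $f,g$. If all vertices of $X_{fg}$ are loops, then $X_{fg}$ is a simplex and imposes no relation. Otherwise $p_0$ exists. If $f$ and $g$ are not parallel, then $p_0$ is a vertex of $X_{fg}$, and~(S1) holds. If both join $v$ to $a$, take a vertex $p$ of $X_{fg}$ that is not a loop. It is not incident with $a$, so $\{p,p_0\}$ is a face of $X_f=X_g$, and~(S1) holds again. Thus $Q$ is free.
\end{proof}

\subsection{Matchings}

From now on $G$ is simple. For an edge $e=uv$ put $H=G-u-v$, so that the link of $e$ in $M_1(G)$ is $M_1(H)$. Lemma~\ref{lem:bouc} applies, and $D$ is the set of edges from $\{u,v\}$ to $H$. Write $\bar f$ for the end of $f\in D$ in $H$. Two edges of $D$ are compatible when they are disjoint, and
\[
X_f=M_1(H-\bar f),\qquad X_{fg}=M_1(H-\bar f-\bar g).
\]
A \emph{cherry} is a path with two edges.

\begin{lemma}\label{lem:cherries}
If $H$ contains two vertex-disjoint cherries, then $H_1(M_1(G))$ is free.
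\end{lemma}

\begin{proof}
Let the cherries be $x_1xx_2$ and $y_1yy_2$. Call $f\in D$ \emph{ordinary} if $\bar f\notin\{x,y\}$. In that case at least three of the four cherry edges are vertices of $X_f$. They lie in one component, and we take one of them as the base vertex.

Call $f$ with $\bar f=x$ \emph{tied} if it is compatible with an ordinary $g$ such that $\bar g\notin\{y_1,y_2\}$, and then take $yy_1$ as its base vertex. Make the symmetric definition and choice when $\bar f=y$. For all remaining $f$, take one fixed edge of $H-x-y$ as the base vertex if there is such an edge, and any vertex of $X_f$ otherwise. Up to symmetry, there are four kinds of compatible pairs. We treat them in order.

If $f$ and $g$ are ordinary, then~(S1) holds with a cherry edge.

Suppose that $\bar f=x$, that $g$ is ordinary, and that $\bar g\notin\{y_1,y_2\}$. Then~(S1) holds with $yy_1$, so $\gen p_f=\gen p_g$ on $X_{fg}$. This gives $\gen{yy_2}_f=0$. If $y_1y_2$ is an edge, it also gives $\gen{y_1y_2}_f=0$, since $y_1y_2$ is disjoint from $xx_1$ and $xx_2$. Every other edge of $H-x-y$ is disjoint from $yy_1$ or $yy_2$. So for tied $f$ we have $\gen p_f=0$ for every edge $p$ of $H-x-y$.

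Suppose that $\bar f=x$ and $\bar g=y_1$. An edge of $H-x-y_1$ is disjoint from $xx_1$ or $xx_2$, or it equals $x_1x_2$ and is disjoint from $yy_2$. So~(S2) holds.

Finally, suppose that $\bar f=x$ and $\bar g=y$. If $f$ or $g$ is tied, then~(S2) holds. Otherwise~(S1) holds or $X_{fg}$ has no vertex. Hence $Q$ is free.
\end{proof}

\begin{lemma}\label{lem:seven}
Let $G$ have seven vertices and at least one edge. Suppose that $G-u-v$ contains a $5$-cycle or a copy of $K_{2,3}$ for every edge $uv$. Then $\tors(M_1(G))$ has order $1$ or $3$.
\end{lemma}

\begin{proof}
A \emph{triple} is a relation saying that the sum of three generators, not necessarily distinct, is zero. A group defined by equalities between generators and at most one triple has torsion of order $1$ or $3$. If two triples have two terms in common, one of them can be replaced by an equality. We reduce $Q$ to this form, up to free summands.

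Let $\overline G$ be the complement of $G$. Choose the edge $e=uv$ of $G$ so that the sum $\mu$ of the degrees of $u$ and $v$ in $\overline G$ is as small as possible.

\smallskip
\emph{Case 1: $H$ has no $5$-cycle.} Then $H$ is $K_{2,3}$, with sides $\{x,y\}$ and $\{z_j:j\in\Z/3\Z\}$, possibly with the edge $xy$ added. For $\bar f=z_j$ put
\[
\omega_f=\gen{xz_{j+2}}_f-\gen{xz_{j+1}}_f=\gen{yz_{j+1}}_f-\gen{yz_{j+2}}_f.
\]
If $xy$ is an edge, put also $\eta_f=\gen{xy}_f-\gen{xz_{j+1}}_f$. These elements form a basis of $\rH_0(X_f)$. For a compatible pair with $\bar f=z_j$ and $\bar g=z_{j+1}$, the relations~\eqref{eq:pair} are
\[
\omega_g=-\omega_f,\qquad\eta_g=\eta_f-\omega_f,
\]
where the second is present only if $xy$ is an edge. These pairs $(f,g)$ are among the arcs of a directed hexagon. Going round the hexagon, the relations of the second kind imply only that the sum of all six $\omega_f$ is zero, and this follows from the first kind. So the $\eta_f$ contribute a free summand.

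If $\bar f\in\{x,y\}$, then $\rH_0(X_f)$ is generated by three differences of edges, whose sum is zero. After a common choice of sign, each compatible $g$ with $\bar g=z_j$ identifies the $j$th difference with $\omega_g$. A pair with $\bar f=x$ and $\bar g=y$ gives no relation. Thus $f$ contributes a free summand, unless all three such $g$ exist. In that case it contributes the triple formed by their $\omega_g$.

Change the sign of $\omega_g$ for the edges $g$ at $v$. We are left with equalities, at most one triple for the edges at $u$, and at most one for those at $v$. If both triples occur, all six generators are equal and the triples coincide.

\smallskip
\emph{Case 2: $H$ has a $5$-cycle.} Label its vertices consecutively by $\Z/5\Z$. Identify $D$ with a subset of $\Z/10\Z$ as follows: $t$ stands for the edge joining $t\bmod5$ to $u$ if $t$ is even, and to $v$ if $t$ is odd. Then $|D|=10-\mu$, and the compatible pairs are those of the forms $\{t,t+1\}$ and $\{t,t+3\}$. Let $J$ be the set of $t\in\Z/10\Z$ for which the chord $\{t+2,t+4\}$ belongs to $H$. Thus $J+5=J$.

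The components of $X_t$ correspond to those pairings of the other four vertices of $H$ in which at least one pair is an edge. Take $\{t+1,t+2\}$ as the base vertex. Put $\delta_t=(-1)^t\gen{\{t+2,t+3\}}_t$ and $\kappa_t=(-1)^{t+1}\gen p_t$, where $p$ is $\{t+1,t+3\}$ or $\{t+2,t+4\}$. If neither of these chords is present, let $\kappa_t$ be an additional free generator.

For the pair $\{t,t+1\}$, apply~\eqref{eq:pair} to the edges among $t+2,t+3,t+4$. For the pair $\{t,t+3\}$, apply it to the edges among $t+1,t+2,t+4$. This gives the relations
\[
\delta_t=\delta_{t+1}\ \text{ for all }t,\qquad
\kappa_t=\delta_{t+3},\quad\kappa_{t+1}=\delta_{t-2},\quad\delta_t+\kappa_t+\kappa_{t+1}=0\ \text{ for }t\in J.
\]
Each relation is imposed only when all its indices lie in $D$.

Triples for consecutive values $t$ and $t+1$ have two terms in common, so one of them can be replaced by $\kappa_t=\kappa_{t+2}$. This leaves one triple for each maximal run of consecutive triples. Identify generators according to the equalities. A class containing no $\delta_t$ consists of generators $\kappa_t$ with indices of one parity, and it occurs in at most one triple and only once there. Such a generator can be deleted together with its triple. So we may assume that every term of every triple is identified with some $\delta_t$. If all the $\delta_t$ are identified, the triples coincide and we are done. In particular, we are done if $\mu\le1$.

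Let $\nu$ be the number of chords missing from $H$. Summing the degrees in $\overline G$ over the ends of the five edges of the cycle, and using the choice of $e$, we get $2(\mu+2\nu)\ge5\mu$. So $3\mu\le4\nu$. As we may assume that $\mu\ge2$, either $\mu=\nu=2$ or $\nu\ge3$.

Suppose that $\mu=\nu=2$, so that $\overline G$ has four edges. It has no isolated vertex, since otherwise the other six vertices would have degree at least $\mu=2$. Hence $\overline G$ is the disjoint union of a cherry and two edges. Start again with the edge of $G$ that joins the two ends of this cherry as $e$. Then $H$ is a wheel, and we label a $5$-cycle so that the centre is $0$. Now $D=(\Z/10\Z)\setminus\{0,5\}$ and $1,2,3\in J$. Therefore $\delta_4=\kappa_1=\kappa_3=\delta_6$, and all the $\delta_t$ are identified.

Finally let $\nu\ge3$. After translating the indices, either $J\subseteq\{0,2,5,7\}$ or $J=\{0,1,5,6\}$. In the first case every remaining triple has the form $\delta_{t-2}+\delta_t+\delta_{t+3}=0$, where $t\in J$ and $t-2,t,t+1,t+3\in D$. Any two of them have two terms in common. Indeed, the triple for $t$ shares
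\begin{itemize}
\item $\delta_t$ and $\delta_{t+3}=\delta_{t+2}$ with the triple for $t+2$,
\item $\delta_t=\delta_{t+1}$ and $\delta_{t+3}$ with the triple for $t+3$,
\item $\delta_{t-2}$ and $\delta_{t+3}$ with the triple for $t+5$.
\end{itemize}
In the second case at most two triples remain. Their first terms are $\delta_1$ and $\delta_6$, respectively, and each has one further term in $\{\delta_4,\delta_8\}$ and one in $\{\delta_3,\delta_9\}$. If both remain, then $1,6\in D$. So $\delta_4=\kappa_1=\delta_8$ if $4,8\in D$, and $\delta_3=\kappa_6=\delta_9$ if $3,9\in D$. Again the triples have two terms in common. In both cases all triples but one can be replaced by equalities.
\end{proof}

\begin{lemma}\label{lem:cycles}
If $H$ is a simple graph and $H_1(M_1(H))\ne0$, then $H$ contains two vertex-disjoint cherries, a $5$-cycle, or a copy of $K_{2,3}$.
\end{lemma}

\begin{proof}
As $M_1(H)$ is a flag complex, it has an induced cycle $p_1,\dots,p_n$ with $n\ge4$. Two of these edges of $H$ are disjoint exactly when they are cyclically consecutive. For $n=4$ they form two disjoint cherries, and for $n=5$ they form a $5$-cycle. If $n\ge6$, then $p_1,p_4,p_2,p_5$ form a $4$-cycle. For $n\ge7$, the edge $p_6$ would meet $p_1$ and $p_2$ and miss $p_5$, and so it would equal $p_4$. Hence $n=6$. The edge $p_3$ joins the common end of $p_1$ and $p_5$ to a fifth vertex, and $p_6$ joins the common end of $p_2$ and $p_4$ to the same vertex. This gives $K_{2,3}$.
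\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H1}]
Proposition~\ref{prop:d2} covers $d\ge2$. For $d=1$, let $G$ be a counterexample with as few edges as possible and without isolated vertices. It has no loops. By Lemma~\ref{lem:delete}, it is simple, and $H_1(M_1(G-u-v))\ne0$ for every edge $uv$. By Lemma~\ref{lem:cherries}, none of the graphs $G-u-v$ contains two disjoint cherries. So each of them contains a $5$-cycle or $K_{2,3}$, by Lemma~\ref{lem:cycles}.

Fix an edge $uv$, and let $Z$ be the vertex set of such a subgraph of $H=G-u-v$. An edge of $H$ with exactly one end in $Z$ would give two disjoint cherries. An edge of $H$ with no end in $Z$ would either lie in a cherry disjoint from $Z$ or make $M_1(H)$ a cone. Hence all edges of $H$ lie within $Z$.

A vertex of $H$ outside $Z$ would then form a cherry with $u$ and $v$. But $Z$ contains an edge and a cherry that are disjoint, and deleting the ends of this edge from $G$ would leave two disjoint cherries. So $G$ has seven vertices, contrary to Lemma~\ref{lem:seven}. Together with Bouc's example $K_7$, this proves that $b_1=3$.
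\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection*{Sharper bounds}

We have not tried to optimise the exponent $10$ in Theorem~\ref{thm:main}. Theorem~\ref{thm:growth} determines the type of growth of $b_i$, but not the power of $i$ that appears in it.

\begin{question}
What is the order of magnitude of $\log\log b_i$?
\end{question}

Lemma~\ref{lem:clones} loses the prime $2$, and we do not know whether Theorem~\ref{thm:growth}(i) holds for even $m$. It is also open whether, for fixed $r$, the generators in Corollary~\ref{cor:matroids} can be chosen on a number of vertices that is polynomial in $i$.

\subsection*{Limits of the method}

Theorem~\ref{thm:main} concerns the homology of complexes, and it is not a Noetherianity theorem. It does not imply the result of Ai and Shi on arbitrary submodules~\cite[Theorem~1.3]{AS}, whose version for all graphs contains the graph minor theorem. Nor does it apply to $\Gop$-modules, such as the tensor powers of the cycle space, whose maps depend on the contracted edges, because these are not functors on $\cS$. We have not been able to decide the following.

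\begin{question}
Is every submodule of the $\Gop$-module $G\mapsto H_1(G;\Z)^{\otimes k}$ finitely generated?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} R.~Aharoni and E.~Berger, The intersection of a matroid and a simplicial complex, \emph{Trans. Amer. Math. Soc.} 358 (2006), 4895--4917.

\bibitem{AS} J.~Ai and Y.~Shi, The categorical graph minor conjecture and matching complexes, arXiv:2611.27657.

\bibitem{An} B.~H. An, Torsion of every finite order in the homology of graph braid groups, arXiv:2610.04305.

\bibitem{Barmak} J.~A. Barmak, Star clusters in independence complexes of graphs, \emph{Adv. Math.} 241 (2013), 33--57.

\bibitem{Bouc} S.~Bouc, Homologie de certains ensembles de $2$-sous-groupes des groupes sym\'etriques, \emph{J. Algebra} 150 (1992), 158--186.

\bibitem{CE} T.~Church and J.~S. Ellenberg, Homology of FI-modules, \emph{Geom. Topol.} 21 (2017), 2373--2418.

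\bibitem{Csorba} P.~Csorba, Subdivision yields Alexander duality on independence complexes, \emph{Electron. J. Combin.} 16(2) (2009), R11.

\bibitem{FPST} G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz and S.~Toru\'nczyk, Progressive algorithms for domination and independence, in \emph{Proceedings of STACS 2019}.

\bibitem{GL} W.~L. Gan and L.~Li, Linear stable range for homology of congruence subgroups via FI-modules, \emph{Selecta Math. (N.S.)} 25 (2019).

\bibitem{Jon5} J.~Jonsson, Five-torsion in the homology of the matching complex on 14 vertices, \emph{J. Algebraic Combin.} 29 (2009), 81--90.

\bibitem{JonMore} J.~Jonsson, More torsion in the homology of the matching complex, \emph{Experiment. Math.} 19 (2010), 363--383.

\bibitem{MT} M.~Marietti and D.~Testa, A uniform approach to complexes arising from forests, \emph{Electron. J. Combin.} 15 (2008), R101.

\bibitem{Marx} D.~Marx, A parameterized view on matroid optimization problems, \emph{Theoret. Comput. Sci.} 410 (2009), 4471--4479.

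\bibitem{MPR} D.~Miyata, N.~Proudfoot and E.~Ramos, The categorical graph minor theorem, arXiv:2004.05544.

\bibitem{MR} D.~Miyata and E.~Ramos, The graph minor theorem in topological combinatorics, \emph{Adv. Math.} 430 (2023).

\bibitem{Nagpal} R.~Nagpal, \emph{FI-modules and the cohomology of modular representations of symmetric groups}, Ph.D. thesis, University of Wisconsin--Madison, 2015.

\bibitem{Newman} A.~Newman, Small simplicial complexes with large torsion in homology, \emph{Discrete Comput. Geom.} 62 (2019), 433--460.

\bibitem{RamosSurvey} E.~Ramos, The graph minor theorem meets algebra, \emph{Notices Amer. Math. Soc.} 69 (2022).

\bibitem{RR} V.~Reiner and J.~Roberts, Minimal resolutions and the homology of matching and chessboard complexes, \emph{J. Algebraic Combin.} 11 (2000), 135--154.

\bibitem{RS20} N.~Robertson and P.~D. Seymour, Graph minors. XX. Wagner's conjecture, \emph{J. Combin. Theory Ser. B} 92 (2004), 325--357.

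\bibitem{RS23} N.~Robertson and P.~D. Seymour, Graph minors. XXIII. Nash-Williams' immersion conjecture, \emph{J. Combin. Theory Ser. B} 100 (2010), 181--205.

\bibitem{SW} J.~Shareshian and M.~L. Wachs, Torsion in the matching complex and chessboard complex, \emph{Adv. Math.} 212 (2007), 525--570.

\end{thebibliography}

\end{document}
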